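\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Ndim}{\dim_{\rm N}}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\renewcommand{\phi}{\varphi}
\newcommand{\set}[2]{\{#1:\,#2\}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}

\begin{document}

\title{Nagata dimension, H\"older functions, and products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle


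\section{Introduction}

By a theorem of Assouad~\cite{As2}, a doubling metric space $(X,d)$ embeds
bi-Lipschitzly into a euclidean space once $d$ is replaced by $d^p$,
$0 < p < 1$. Lang and Schlichenmaier~\cite{LS} found a counterpart for the
larger class of spaces of finite Nagata dimension, in which the target is a
product of trees and $p$ is small. The purpose of this note is to give a
short proof of their theorem. We write down $n+1$ real functions and take
for each of them the tree formed by the components of its superlevel sets.
The argument starts from the definition of the dimension, uses no result
of~\cite{LS}, and works for every $p \in (0,1)$.

Let us fix the terminology. A family of subsets of a metric space $X$ is
\emph{$D$-bounded} if its members have diameter at most $D$. It has
\emph{multiplicity} at most $m$ if no point lies in more than $m$ members,
and \emph{$s$-multiplicity} at most $m$ if no subset of $X$ of diameter
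$\le s$ meets more than $m$ members. A \emph{metric tree} is a geodesic
space in which every side of a geodesic triangle lies in the union of the
other two. Products carry the maximum metric, and $B(x,t)$ is a closed ball.

\begin{Def}[\cite{As1}, \cite{LS}] \label{Def:ndim}
A metric space $X$ has \emph{Nagata dimension} $\Ndim X \le n$, with
constant $c > 0$, if for each $s > 0$ it can be covered by a $cs$-bounded
family of $s$-multiplicity at most $n+1$.
\end{Def}

Section~2 contains two elementary lemmas. The embedding theorem is deduced
from them in the first half of section~3.

\begin{Thm} \label{Thm:emb}
Suppose that $(X,d)$ is a metric space with $\Ndim X \le n < \infty$, with
constant $c$, and that $0 < p < 1$. Then $(X,d^p)$ admits a bi-Lipschitz
embedding into a product of $n+1$ metric trees. The distortion is bounded in
terms of $n$, $c$ and $p$.
\end{Thm}

For sufficiently small $p$ this is~\cite[Thm.~1.3]{LS}. The proof given
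there adapts a construction of Dranishnikov~\cite{Dra}. Coverings at the
scales $r^j$ are colored and then modified, by absorbing chains of smaller
sets, until sets of one color are nested or well separated. Every set
receives a pseudometric that collapses its descendants; the lower bound for
these pseudometrics is what forces $p$ to be small. Intervals are then glued
to trees, and the embedding is defined by limits in their completions.
A modification of coverings across scales also underlies Buyalo's embedding
theorem for hyperbolic spaces~\cite{Bu} and Kasprowski's short proof of
Dranishnikov's coarse theorem~\cite{Ka}. Of these steps we keep only the
coloring. The coverings at different scales are chosen independently and are
never adjusted to one another.

The work closest to ours is that of David~\cite{Da2}, who constructed
Lipschitz light (in general not injective) maps $(X,d^p) \to \R^n$ for all
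$p \in (0,1)$. He sums bump functions over all scales, as Assouad does, with
the scales so far apart that one term dominates. The series~\eqref{eq:h} and
the estimate~\eqref{eq:tail} below are essentially those
of~\cite[Sect.~3]{Da2}. The tree of a continuous function is also well known,
see~\cite{DL} for functions on an interval and~\cite{Pe} for more general
domains. What we add is the observation that, if the series are formed on a
normed space containing $X$, then their trees recover $d^p$ on $X$.

To our knowledge, Theorem~\ref{Thm:emb} has not been stated before for the
whole range $0 < p < 1$. That range is known for embeddings into random trees
with bounded expected distortion, see~\cite{AM} and the work of Gartland
discussed there. The value $p = 1$ cannot be included: finite products of
metric trees have finite Lipschitz dimension, whereas the Heisenberg group,
whose Nagata dimension is finite, does not~\cite{Da1}.

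The same functions also yield the other three theorems stated in the
introduction of~\cite{LS}. This occupies the rest of the note and is not
needed for Theorem~\ref{Thm:emb}. A homeomorphism $f \colon X \to Y$ is
\emph{quasisymmetric} if, for some homeomorphism $\eta$ of $[0,\infty)$, one
has $d(f(x''),f(x)) \le \eta(t)\,d(f(x'),f(x))$ whenever
$d(x'',x) \le t\,d(x',x)$. At the end of section~3 we
recover~\cite[Thm.~1.2]{LS}.

\begin{Thm} \label{Thm:qs}
Quasisymmetric homeomorphisms preserve the Nagata dimension.
\end{Thm}

Section~4 deals with extensions. A metric space $Y$ is \emph{Lipschitz
$m$-connected}, with constant $c_m$, if each $\ell$-Lipschitz map from the
unit sphere of $\R^{m+1}$ to $Y$ extends to a $c_m\ell$-Lipschitz map on the
unit ball.

\begin{Thm} \label{Thm:ext}
Let $Z$ be a non-empty closed subset of a metric space $X$, and let
$N \ge 0$ be an integer such that $\Ndim X \le N$ or $\Ndim Z \le N-1$, with
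constant $c$. Let $Y$ be Lipschitz $m$-connected for $0 \le m < N$. Then
every Lipschitz map $f \colon Z \to Y$ extends to a map
$\bar f \colon X \to Y$ with $\Lip(\bar f) \le C \Lip(f)$, where $C$ depends
only on $N$, $c$ and $c_0,\dots,c_{N-1}$.
\end{Thm}

The first alternative gives~\cite[Thm.~1.4]{LS}, since a Lipschitz map into
a complete space extends to the closure of its domain. The second
is~\cite[Thm.~5.1]{LS}. Applied to the identity of $Z = Y$, it shows that a
complete space of Nagata dimension $\le n$ which is Lipschitz $m$-connected
for all $m \le n$ is an absolute Lipschitz retract~\cite[Thm.~1.5]{LS}. Here
the saving lies in the construction of a Whitney covering of the right
multiplicity. The passage from the covering to the extension is the usual
one, as in~\cite{LS} and in Basso's streamlined account~\cite{Ba}.


\section{Basic constructions}

Every non-empty metric space $X$ embeds isometrically into a normed space
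$E$, for instance into $\ell^\infty(X)$ by
$x \mapsto d(x,\cdot) - d(x_0,\cdot)$. We regard $X$ as a subset of $E$.

The first lemma converts one covering of $X$ into $n+1$ functions on $E$.
It is the classical coloring by barycentric subdivision
(cf.~\cite[Prop.~2.5]{LS}), written in coordinates.

\begin{Lem} \label{Lem:phi}
Suppose that $X \sub E$ and $\Ndim X \le n$ with constant $c$, and put
$b := 2c+2$. For every $s > 0$ there are $2$-Lipschitz functions
$\phi_0,\dots,\phi_n \colon E \to [0,s]$ such that
\begin{enumerate}
\item[\rm (i)] $\phi_0 + \dots + \phi_n = s$ on $X$;
\item[\rm (ii)] for each $k$, all connected subsets of $\{\phi_k > 0\}$ have
diameter at most $bs$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $(B_i)_{i \in I}$ be a $2cs$-bounded covering of $X$ by non-empty sets,
of $2s$-multiplicity at most $n+1$, and put
$\sig_i(x) := \max\{0,\, s - d(x,B_i)\}$ for $x \in E$. If $\sig_i(x) > 0$,
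then $B_i$ meets $X \cap B(x,s)$, so this happens for at most $n+1$ indices.
Arrange the numbers $\sig_i(x)$ by size, adding zeros if necessary:
\[
s \ge a_0(x) \ge a_1(x) \ge \dots \ge a_{n+1}(x) = 0.
\]
Thus $a_k = \sup_{|J| = k+1} \min_{i \in J} \sig_i$ (with
$\sup\emptyset = 0$), which is $1$-Lipschitz. Define
$\phi_k := a_k - a_{k+1}$. The sum of these functions is $a_0$, and $a_0 = s$
on $X$.

If $\phi_k(x) > 0$, the set $J(x)$ of indices of the $k+1$ largest numbers
$\sig_i(x)$ is uniquely determined, and these numbers are positive. Moreover,
$J(x') = J(x)$ if $d(x,x') < \phi_k(x)/2$. Hence $J$ is constant on any
connected subset of $\{\phi_k > 0\}$. Such a subset therefore lies in one of
the sets $\{\sig_i > 0\}$, whose diameter is at most $2cs + 2s$.
\end{proof}

The second lemma describes the tree of a function. It is standard
(cf.~\cite{DL}, \cite{Pe}); we include a proof for completeness.

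\begin{Lem} \label{Lem:tree}
Let $h \colon E \to \R$ be continuous, and put
$\mu(x,y) := \sup_\gamma \min_\gamma h$, where $\gamma$ runs over all paths
in $E$ from $x$ to $y$. Then there are a metric tree $T$ and a map
$\pi \colon E \to T$ such that
\[
d(\pi(x),\pi(y)) = h(x) + h(y) - 2\mu(x,y) \quad \text{for all $x,y \in E$.}
\]
\end{Lem}

\begin{proof}
For points $u = (x,a)$ and $v = (y,a')$ of
$H := \set{(x,a) \in E \times \R}{a \le h(x)}$, define
\[
(u|v) := \min\{a,a',\mu(x,y)\}, \qquad D(u,v) := a + a' - 2(u|v).
\]
Concatenation of paths gives $(u|v) \ge \min\{(u|w),(w|v)\}$. This implies
\begin{equation} \label{eq:four}
D(u,v) + D(w,z) \le \max\{D(u,w) + D(v,z),\, D(u,z) + D(v,w)\}.
\end{equation}
Indeed, by symmetry we may assume that $(u|w)$ is the largest of $(u|w)$,
$(u|z)$, $(v|w)$, $(v|z)$, and then $(u|v) \ge (v|w)$ and $(w|z) \ge (u|z)$.
The case $w = z$ shows that $D$ is a pseudometric. Let $T$ be the associated
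metric space, and let $\pi(x)$ be the class of $(x,h(x))$.

The vertical segments from $u$ and from $v$ down to the height $(u|v)$ end at
the same point of $T$ and have total length $D(u,v)$, so $T$ is geodesic. If
$w,z$ lie on geodesics from $u$ to $v$ at equal distance from $u$,
then~\eqref{eq:four} gives $D(w,z) = 0$; thus geodesics are unique. If
$w \in [u,v]$ and $z$ is arbitrary, \eqref{eq:four} gives
$D(v,w) + D(w,z) \le D(v,z)$ or $D(u,w) + D(w,z) \le D(u,z)$, that is,
$w \in [v,z] \cup [u,z]$.
\end{proof}


\section{Quasisymmetric embeddings}

In view of Lemma~\ref{Lem:tree}, we need H\"older functions one of which
drops by a definite amount along every path that leaves a given ball.

\begin{Pro} \label{Pro:h}
Suppose that $X \sub E$, $\Ndim X \le n$ with constant $c$, and $0 < p < 1$.
There are functions $h_0,\dots,h_n \colon E \to \R$ and constants
$L,\lam > 0$, the latter two depending only on $n,c,p$, with the following
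properties:
\begin{enumerate}
\item[\rm (i)] $|h_k(x) - h_k(y)| \le L\,d(x,y)^p$ for all $k$ and all
$x,y \in E$.
\item[\rm (ii)] For all $x \in X$ and $t > 0$ there is a $k$ such that every
path in $E$ from $x$ to a point at distance $\ge t$ from $x$ contains a point
$z$ with $h_k(z) \le h_k(x) - \lam t^p$.
\end{enumerate}
\end{Pro}

\begin{proof}
Put $\eps := 1/(2n+2)$ and $b := 2c+2$, and choose $r > 1$ so large that
\[
\frac{1}{r^p - 1} + \frac{2b}{r^{1-p} - 1} \le \eps.
\]
For $i \in \Z$, take the functions $\phi_k$ of Lemma~\ref{Lem:phi} for
$s = r^i$ and set $\psi^i_k := r^{(p-1)i}\phi_k$. Then
$0 \le \psi^i_k \le r^{pi}$ and $\Lip(\psi^i_k) \le 2r^{(p-1)i}$. Hence,
whenever $j \in \Z$ and $d(x,y) \le br^j$,
\begin{equation} \label{eq:tail}
\sum_{i \ne j} |\psi^i_k(x) - \psi^i_k(y)|
\le \sum_{i < j} r^{pi} + 2br^j \sum_{i > j} r^{(p-1)i} \le \eps r^{pj}.
\end{equation}
In particular, the series
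\begin{equation} \label{eq:h}
h_k(x) := \sum_{i \in \Z} \bigl(\psi^i_k(x) - \psi^i_k(0)\bigr)
\end{equation}
converges absolutely for every $x \in E$.

For~(i), let $br^{j-1} < d(x,y) \le br^j$. By~\eqref{eq:tail},
$|h_k(x) - h_k(y)| \le (1+\eps)r^{pj}$, so we can take $L := 2(r/b)^p$.

For~(ii), let $br^j < t \le br^{j+1}$. By~\ref{Lem:phi}(i) there is a $k$
with $\psi^j_k(x) \ge 2\eps r^{pj}$. By~\ref{Lem:phi}(ii), a path as in the
statement cannot stay in $\{\psi^j_k > 0\}$. Let $z$ be its first point with
$\psi^j_k(z) = 0$. Applying~\ref{Lem:phi}(ii) to the part of the path before
$z$, we get $d(x,z) \le br^j$. Now~\eqref{eq:tail} yields
\[
h_k(x) - h_k(z) \ge 2\eps r^{pj} - \eps r^{pj} \ge \eps (br)^{-p}\, t^p,
\]
so we can take $\lam := \eps(br)^{-p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:emb}]
Apply Lemma~\ref{Lem:tree} to each $h_k$ to obtain $\mu_k$ and
$\pi_k \colon E \to T_k$. Let $x,y \in X$ and $t := d(x,y) > 0$. If $z$ is a
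point of the straight segment from $x$ to $y$ where $h_k$ is smallest, then
$\mu_k(x,y) \ge h_k(z)$, and~\ref{Pro:h}(i) gives
\[
d(\pi_k(x),\pi_k(y)) \le h_k(x) + h_k(y) - 2h_k(z) \le 2Lt^p
\quad \text{for every $k$.}
\]
On the other hand, $\mu_k(x,y) \le h_k(y)$, so~\ref{Pro:h}(ii) gives
\[
d(\pi_k(x),\pi_k(y)) \ge h_k(x) - \mu_k(x,y) \ge \lam t^p
\quad \text{for some $k$.}
\]
Thus $(\pi_0,\dots,\pi_n)$ embeds $(X,d^p)$ into
$T_0 \times \dots \times T_n$ with distortion at most $2L/\lam$.
\end{proof}

We turn to the remaining results. Call a family of sets \emph{nested} if any
two members that intersect are comparable under inclusion. Nested families,
which are built by hand in~\cite[Prop.~4.1]{LS}, can be read off from the
functions $h_k$.

\begin{Pro} \label{Pro:nested}
Suppose that $X \sub E$ and $\Ndim X \le n$ with constant $c$. There are a
constant $A = A(n,c) \ge 1$ and nested families $\cF_0,\dots,\cF_n$ of
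subsets of $E$, each containing all singletons, such that for all $x \in X$
and $t > 0$ some $U \in \cF_0 \cup \dots \cup \cF_n$ satisfies
$B(x,t) \sub U \sub B(x,At)$. The balls are taken in $E$.
\end{Pro}

\begin{proof}
Use Proposition~\ref{Pro:h} with $p = \frac12$, and fix $A \ge 1$ with
$\lam A^p > L$. Let $\cF_k$ consist of the singletons and the path components
of the sets $\{h_k \ge a\}$, $a \in \R$; this family is nested. Given $x$ and
$t$, choose $k$ by~\ref{Pro:h}(ii) for the radius $At$, and let $U$ be the
path component of $x$ in $\{h_k \ge h_k(x) - Lt^p\}$. It contains the convex
set $B(x,t)$ by~\ref{Pro:h}(i), and it lies in $B(x,At)$ because
$\lam(At)^p > Lt^p$.
\end{proof}

If a nested family $\cG$ covers a set $S$, then lying in a common member of
$\cG$ is an equivalence relation on $S$. We refer to its classes as the
\emph{$\cG$-classes} of $S$. They are $D$-bounded if $\cG$ is.

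\begin{proof}[Proof of Theorem~\ref{Thm:qs}]
Let $f \colon X \to Y$ be a quasisymmetric homeomorphism. Then $f^{-1}$ is
quasisymmetric too, and it takes bounded sets to bounded sets
(see~\cite[Chapt.~10]{He} for these elementary facts). So it suffices to show
that $\Ndim X \le n$ implies $\Ndim Y \le n$. Take $A$ and $\cF_k$ from
Proposition~\ref{Pro:nested}. Given $s > 0$, let $\cG_k$ be the nested family
of those sets $f(U \cap X)$, $U \in \cF_k$, whose diameter is at most
$2\eta(2A)s$.

Every ball $B = B(f(x),s)$ of $Y$ lies in a member of some $\cG_k$. This is
clear if $B$ is a singleton. Otherwise
$t := \sup\set{d(x',x)}{f(x') \in B}$ is positive and finite. Choose
$x' \in f^{-1}(B)$ with $d(x',x) \ge t/2$, and choose $U$ for $x$ and $t$ as
in~\ref{Pro:nested}. Every $x'' \in U \cap X$ satisfies
$d(x'',x) \le 2A\,d(x',x)$. Hence
$B \sub f(U \cap X) \sub B(f(x),\eta(2A)s)$, as required.

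For each $k$ and each $\cG_k$-class $Q$ of $Y$, put
$Q' := \set{y \in Y}{B(y,s) \sub Q}$. By the above, the sets $Q'$ form a
$2\eta(2A)s$-bounded covering of $Y$. A set of diameter $\le s$ that meets
$Q'$ is contained in $Q$, so it meets at most one such set for each $k$.
\end{proof}


\section{Lipschitz extensions}

Let $X$, $Z$, $N$ and $c$ be as in Theorem~\ref{Thm:ext}, with $X \sub E$,
and write $\del(x) := d(x,Z)$. We first extract a Whitney covering from
Proposition~\ref{Pro:nested}. For the use of colors on consecutive shells in
the second case, compare~\cite{JL}.

\begin{Lem} \label{Lem:whitney}
There are a constant $K = K(N,c) \ge 1$ and a covering $\cW$ of $X \sm Z$ by
non-empty subsets, of multiplicity at most $N+1$, such that
\begin{enumerate}
\item[\rm (i)] $d(x,x') \le K\del(x)$ whenever $x,x' \in W \in \cW$;
\item[\rm (ii)] for every $x \in X \sm Z$, some $W \in \cW$ contains
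$X \cap B(x,\del(x)/K)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose first that $\Ndim X \le N$. Apply~\ref{Pro:nested} to $X$, and put
$\cG_k := \set{U \in \cF_k}{\diam U \le d(U,Z)}$. Let $\cW$ consist of the
$\cG_k$-classes of $X \sm Z$ for $k = 0,\dots,N$, and let $K := 3A$. The
multiplicity bound and~(i) are clear. The set $U \in \cF_k$ provided
by~\ref{Pro:nested} for $x$ and $t = \del(x)/K$ lies in $B(x,\del(x)/3)$ and
hence belongs to $\cG_k$. This gives~(ii).

Now suppose that $\Ndim Z \le n := N-1$, and apply~\ref{Pro:nested} to $Z$.
Let $K := 2^{n+4}A$. For $i \in \Z$, denote by $k(i) \in \{0,\dots,n\}$ the
residue of $i$ modulo $n+1$, and put
\begin{align*}
S_i &:= \set{x \in X}{2^i \le \del(x) < 2^{i+n+2}}, \\
\cG_i &:= \set{U \in \cF_{k(i)}}{\diam U \le 2^i K}.
\end{align*}
Let $\cW$ consist of the $\cG_i$-classes of $S_i$ for all $i$. Then~(i)
holds, and the multiplicity is at most $n+2 = N+1$ because each point of
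$X \sm Z$ lies in exactly $n+2$ of the sets $S_i$. Given $x \in X \sm Z$,
choose $z \in Z$ with $d(x,z) \le \frac32\del(x)$, and then $k$ and
$U \in \cF_k$ with $B(z,2\del(x)) \sub U \sub B(z,2A\del(x))$. There is an
$i$ such that $k(i) = k$ and $2^{i+1/2} \le \del(x) < 2^{i+n+3/2}$. For this
$i$ we have $\diam U \le 4A\del(x) \le 2^iK$, so $U \in \cG_i$, and
$X \cap B(x,\del(x)/4) \sub S_i \cap U$. This gives~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:ext}]
Let $\ell := \Lip(f)$. We write $\lesssim$ for inequalities up to a factor
depending only on $N$, $c$ and $c_0,\dots,c_{N-1}$. For $W \in \cW$ pick
$x_W \in W$ and $z_W \in Z$ with $d(x_W,z_W) \le 2\del(x_W)$.
By~\ref{Lem:whitney}(i),
\begin{equation} \label{eq:zw}
d(x,z_W) \le (3K+2)\,\del(x) \quad \text{for all $x \in W$.}
\end{equation}
The functions $\sig_W := d(\cdot,X \sm W)$ on $X$ are $1$-Lipschitz, at most
$N+1$ of them are positive at any point, and by~\ref{Lem:whitney}(ii) the
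largest is at least $\del/K$. With $\bar\sig := \sum_W \sig_W$, the map
$g := (\sig_W/\bar\sig)_{W \in \cW}$ therefore sends $X \sm Z$ into the
$N$-skeleton $\Sigma$ of the simplex spanned by the unit vectors $e_W$ of
$\ell^1(\cW)$, and
\begin{equation} \label{eq:g}
\|g(x) - g(x')\| \le \frac{2}{\bar\sig(x)} \sum_W |\sig_W(x) - \sig_W(x')|
\lesssim \frac{d(x,x')}{\del(x)}.
\end{equation}

Define $F \colon \Sigma \to Y$ by putting $F(e_W) := f(z_W)$ and extending
over the simplices of dimension $m = 1,\dots,N$ in turn, using that $Y$ is
Lipschitz $(m-1)$-connected. An $m$-simplex is bi-Lipschitz equivalent to a
ball, and its boundary is quasiconvex if $m \ge 2$. Hence, by induction,
$\Lip(F|S) \lesssim \diam F(S^{(0)})$ for every simplex $S$ with vertex set
$S^{(0)}$. For the smallest simplex $S_x$ containing $g(x)$, this
and~\eqref{eq:zw} give
\begin{equation} \label{eq:F}
\Lip(F|S_x) \lesssim \ell\,\del(x).
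\end{equation}
Let $\bar f := f$ on $Z$ and $\bar f := F \circ g$ on $X \sm Z$.

If $x \in X \sm Z$, $z \in Z$, and $e_W$ is a vertex of $S_x$, then
by~\eqref{eq:zw}, \eqref{eq:F} and $\del(x) \le d(x,z)$,
\begin{equation} \label{eq:xz}
d(\bar f(x),f(z)) \le d(F(g(x)),F(e_W)) + \ell\,d(z_W,z)
\lesssim \ell\,d(x,z).
\end{equation}
Now let $x,x' \in X \sm Z$. If $d(x,x') \ge \del(x)/K$, apply~\eqref{eq:xz}
to $x$ and to $x'$ with a point $z \in Z$ such that $d(x,z) \le 2\del(x)$.
This gives $d(\bar f(x),\bar f(x')) \lesssim \ell\,d(x,x')$. If
$d(x,x') < \del(x)/K$, then some $\sig_W$ is positive at both points, so the
coordinatewise minimum $w$ of $g(x)$ and $g(x')$ is not zero, and
$v := w/\|w\|$ lies in $S_x \cap S_{x'}$. Each of the points $g(x)$, $g(x')$,
$v$ has distance $1 - \|w\| = \frac12\|g(x) - g(x')\|$ from $w$. Passing
through $F(v)$ and using~\eqref{eq:F}, $\del(x') \le 2\del(x)$
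and~\eqref{eq:g}, we conclude that
\[
d(\bar f(x),\bar f(x')) \lesssim \ell\,\del(x)\,\|g(x) - g(x')\|
\lesssim \ell\,d(x,x'). \qedhere
\]
\end{proof}


\end{document}
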